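\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{proposition}[lem]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{AssR}{Assumption R}
\allowdisplaybreaks

\begin{document}
\title{Sharp deviations for intersections of Orlicz balls\\ at all radii above the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

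\begin{abstract}
We study the proportion of a high-dimensional Orlicz ball that lies outside a second one. Under smoothness and growth assumptions, Frühwirth and Prochno found its precise asymptotics when the second radius lies in a certain interval above the threshold. For arbitrary Orlicz functions, we determine exactly at which radii their formula is true. Under a regular variation assumption, we also obtain the precise asymptotics at all remaining radii, where either one coordinate becomes very large or a stable law appears. This settles the problem at every radius above the threshold for all logarithmico-exponential Orlicz functions, whatever their relative growth. The proofs combine local limit theorems with a change of measure adapted to the largest coordinate.
\end{abstract}

\section{Introduction \& Main results}

Schechtman and Schmuckenschläger \cite{SS} discovered that the intersection of a volume normalized $\ell_p^n$-ball with a multiple of a volume normalized $\ell_q^n$-ball has volume tending to $0$ or $1$, according to whether the multiple is below or above an explicit constant. The same question can be asked for Orlicz balls. An \emph{Orlicz function} is an even convex function $V:\R\to[0,\infty)$ that vanishes only at $0$, and its ball of radius $R>0$ is
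\[
\B_R^{(n,V)}:=\Big\{x\in\R^n:\sum_{i=1}^nV(x_i)\le nR\Big\}.
\]
Given a second Orlicz function $W$, we consider
\[
P_n(t):=1-\frac{\vol_n\big(\B_R^{(n,V)}\cap\B_t^{(n,W)}\big)}{\vol_n\big(\B_R^{(n,V)}\big)}.
\]
Kabluchko and Prochno \cite{KP} computed the asymptotic volume of Orlicz balls (see also Barthe and Wolff \cite{BW}) and identified the threshold $m$ above which $P_n(t)\to0$. Frühwirth and Prochno \cite[Theorem A]{FP}, extending work of Kaufmann \cite{Kau} on $\ell_p^n$-balls, then proved a formula of Bahadur--Rao type \cite{BR},
\begin{equation}\label{eq:BR}
P_n(t)\sim C(t)\,n^{-1/2}e^{-nI(t)}\qquad\text{with }C(t),I(t)>0.
\end{equation}
They assume that $V,W$ are linearly independent and $\mathcal C^2$ outside a discrete set. If $\liminf_{x\to\infty}V/W>0$, they obtain \eqref{eq:BR} on some interval $(m,m+\varepsilon)$, and if $V/W\to\infty$, they obtain it on $(m,W(V^{-1}(R)))$. They leave open the precise value of $\varepsilon$ and the removal of the smoothness assumption \cite[Remarks 3.4 and 2.2]{FP}. We resolve both points, and we find what replaces \eqref{eq:BR} where it fails.

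The main cause of failure is condensation: a single coordinate carries a fixed fraction of $\sum_iW(x_i)$. For systems with several constraints this effect was studied by Chatterjee \cite{Cha} and Nam \cite{Nam}, and in the physics literature by Szavits-Nossan, Evans and Majumdar \cite{SEM}. For $V=|x|^p$, $W=|x|^q$ and $q>p$, Kabluchko, Prochno and Thäle \cite{KPT} found the asymptotics of $\log P_n(t)$. For a single sum of heavy-tailed variables, precise one-big-jump theorems are classical; see the survey \cite{Nag}, and \cite{Ber} for tail index one. Our equations \eqref{eq:saddle} are a two-constraint analogue of the saddle point equations of Ercolani, Jansen and Ueltschi \cite{EJU}. In our problem the large coordinate enters both constraints, and each of them has to be resolved up to a bounded error.

\subsection{Main results}

Throughout, $V$ and $W$ are linearly independent Orlicz functions and $R>0$. Put $Z_{\alpha,\beta}:=\int_\R e^{\alpha V+\beta W}dx$. When this is finite, let $\mu_{\alpha,\beta}$ be the law with density $e^{\alpha V+\beta W}/Z_{\alpha,\beta}$. Let $\alpha_*<0$ be the number for which $\mu_*:=\mu_{\alpha_*,0}$ satisfies $\E_{\mu_*}V=R$, and set
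\[
m:=\E_{\mu_*}W,\qquad c_*:=|\alpha_*|\sqrt{\Var_{\mu_*}V},\qquad
t_{\max}:=\sup\{\E W(X):\E V(X)\le R\}.
\]
We assume $m<\infty$, since otherwise there are no radii above the threshold. If $t\ge t_{\max}$, then $P_n(t)=0$ for all $n$, as one sees from the empirical distribution of the coordinates. We therefore fix $t\in(m,t_{\max})$. By Lemma \ref{lem:min}, the function
\[
F_t(\alpha,\beta):=\log Z_{\alpha,\beta}-\alpha R-\beta t
\]
has a unique minimizer on $\R^2$, from now on denoted by $(\alpha,\beta)$. We put
\[
F:=F_t(\alpha,\beta),\qquad F_*:=F_t(\alpha_*,0),\qquad I(t):=F_*-F.
\]
We call $t$ \emph{regular} if, under $\mu_{\alpha,\beta}$, the vector $(V,W)$ has mean $(R,t)$ and a finite covariance matrix $\Sigma$.

If $\lambda:=\lim_{x\to\infty}V(x)/W(x)$ exists and is finite, we write
\[
H:=V-\lambda W,\qquad h:=R-\lambda t,\qquad \nu_\gamma:=\mu_{-\gamma,\gamma\lambda}\propto e^{-\gamma H}dx.
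\]

\begin{thmalpha}[The exact range of the Bahadur--Rao formula]\label{thmA}
For every $t\in(m,t_{\max})$ we have $P_n(t)=e^{-nI(t)+o(n)}$, and a formula of the form \eqref{eq:BR} holds if and only if $t$ is regular. More precisely:

$(i)$ If $t$ is regular, then $I(t)>0$ and
\[
P_n(t)\sim\frac{c_*}{|\alpha|\beta\sqrt{2\pi n\det\Sigma}}\,e^{-nI(t)}.
\]

$(ii)$ If $t$ is not regular, then $I(t)=0$ or $P_n(t)=o(n^{-1/2}e^{-nI(t)})$.

$(iii)$ Suppose that $V/W\to\lambda\in[0,\infty]$. If $\lambda=\infty$, or if $\lambda<\infty$ and $\int We^{-\gamma H}dx=\infty$ for all $\gamma>0$, then every $t\in(m,t_{\max})$ is regular. If $\lambda<\infty$ and $H$ is bounded below, then $t$ is not regular exactly when there is a $\gamma>0$ with
\begin{equation}\label{eq:gamma}
\E_{\nu_\gamma}H=h,\qquad \Delta:=t-\E_{\nu_\gamma}W\ge0,
\end{equation}
and either $\Delta>0$, or $\Delta=0$ and $\E_{\nu_\gamma}W^2=\infty$.
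\end{thmalpha}

In the last two situations we call $t$ \emph{condensed} and \emph{borderline}, respectively.

\begin{rem}
Theorem \ref{thmA} contains \cite[Theorem A]{FP}. If $\liminf V/W>0$, then $F_t$ is finite near $(\alpha_*,0)$, so all $t$ close to $m$ are regular by the inverse function theorem. If $V/W\to\infty$, we use $t_{\max}\ge W(V^{-1}(R))$. This inequality can be strict. For $V=|x|+x^4$, $W=x^2$ and $R\to0$ we have $W(V^{-1}(R))\le R^2$ and $m\sim2R^2$, so the interval $(m,W(V^{-1}(R)))$ is empty, whereas $t_{\max}=2^{2/3}R/3$.
\end{rem}

For the remaining radii we use $w=W(x)$ as the variable, and set
\[
f:=V\circ W^{-1},\qquad \ell:=2(W^{-1})',\qquad b(w):=-w^2f''(w).
\]

\begin{AssR}
The functions $V,W$ are $\mathcal C^2$ for large arguments, $\ell$ and $b$ are regularly varying at infinity, and $b(w)\to b_\infty\in(0,\infty]$.
\end{AssR}

Under this assumption $f'$ eventually decreases to $\lambda=\lim V/W\in[0,\infty)$, and $g:=H\circ W^{-1}$ tends to infinity (see Section \ref{sec:gibbs}). So every $t$ is regular, condensed or borderline. In the last two cases, take $\gamma$ from \eqref{eq:gamma} and write
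\[
\nu:=\nu_\gamma,\qquad Z:=\int_\R e^{-\gamma H}dx,\qquad \sigma^2:=\Var_\nu H.
\]
Let $Q$ be the law of $Y=W(X)$ for $X\sim\nu$. Its density is $p=e^{-\gamma g}\ell/Z$. We now define the size $w_n$ and the cost $J_n$ of the large coordinate.

\emph{Polynomial case, $b_\infty<\infty$.} Here $p$ is regularly varying of index $-1-a$ for some $a\ge1$. Let $w_n$ be the unique solution of
\begin{equation}\label{eq:wn}
w_n+(n-1)\E_Q[Y;Y\le w_n]=nt,
\end{equation}
and put $J_n:=\gamma g(w_n)$.

\emph{Superpolynomial case, $b_\infty=\infty$.} Let $Q_n$ be the law on $[0,w_n]$ with density proportional to $e^{-\gamma_n(g(w)-g'(w_n)w)}\ell(w)$, where $(\gamma_n,w_n/n)\to(\gamma,\Delta)$ and
\begin{equation}\label{eq:saddle}
g(w_n)+(n-1)\E_{Q_n}g(Y)=nh,\qquad w_n+(n-1)\E_{Q_n}Y=nt.
\end{equation}
Such parameters exist for large $n$ by Lemma \ref{lem:saddle}, and any choice may be used. With $\KL$ denoting relative entropy, put $J_n:=\gamma g(w_n)+(n-1)\KL(Q_n\|Q)$.

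\begin{thmalpha}[Condensed radii]\label{thmB}
Let Assumption R hold and let $t$ be condensed. Then $w_n\sim n\Delta$ and
\begin{equation}\label{eq:cond}
P_n(t)\sim\frac{c_*}{\gamma^2\sigma Z}\,\frac{2n}{V'(W^{-1}(w_n))}\,e^{-nI(t)-J_n}.
\end{equation}
Write $g_n:=g(n\Delta)$ and $g_n':=g'(n\Delta)$. Then $J_n\sim\gamma g_n$. In the polynomial case $J_n=\gamma g_n+o(1)$. In the superpolynomial case, with $\varrho:=\Cov_\nu(H,W)$ and $\sigma_W^2:=\Var_\nu W$,
\begin{equation}\label{eq:J}
J_n=\gamma g_n+\frac{(g_n+\gamma\varrho\,ng_n')^2}{2n\sigma^2}-\frac{n(\gamma\sigma_Wg_n')^2}{2}+O\Big(\frac{g_n^3}{n^2}\Big)+o(1).
\end{equation}
\end{thmalpha}

\begin{rem}
The pair $V=x^4+x^2$, $W=x^4$ is singled out in \cite[Remark 3.4]{FP}. Here $t_{\max}=R$, $h=R-t$, $\nu=\mathcal N(0,h)$ and $\Delta=t-3h^2$. Hence \eqref{eq:BR} holds exactly for
\[
m<t\le t_c:=R-\tfrac16\big(\sqrt{1+12R}-1\big).
\]
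For $t_c<t<R$ we insert $g(w)=\sqrt w$, $\sigma^2=2h^2$, $\varrho=12h^3$ and $\sigma_W^2=96h^4$, and obtain
\[
P_n(t)\sim c_*\sqrt{\frac h\pi}\,\frac{n^{1/4}}{\Delta^{3/4}}\exp\Big(-nI(t)-\frac{\sqrt{n\Delta}}{2h}-\frac{t^2-12h^4}{4h^2\Delta}\Big).
\]
\end{rem}

\begin{thmalpha}[Borderline radii]\label{thmC}
Let Assumption R hold and let $t$ be borderline. Then $\lambda>0$, $b_\infty<\infty$ and $1\le a\le2$.

$(i)$ If $a>1$, let $Y_i\sim Q$ be independent and choose $a_n>0$ so that $\sum_{i\le n}(Y_i-t)/a_n$ converges to an $a$-stable law with density $q$. Then
\[
P_n(t)\sim\frac{c_*\,q(0)}{\gamma^2\lambda\sigma\,a_n}\,e^{-nI(t)}.
\]

$(ii)$ If $a=1$, then \eqref{eq:cond} holds, now with $w_n=o(n)$.
\end{thmalpha}

A function is \emph{logarithmico-exponential} if, for large $x$, it is built from $x$ and real constants by finitely many arithmetic operations, exponentials and logarithms.

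\begin{cor}\label{cor:hardy}
If $V$ and $W$ are logarithmico-exponential, then Assumption R holds or every $t\in(m,t_{\max})$ is regular. Thus Theorems \ref{thmA}--\ref{thmC} give $P_n(t)$ up to a factor $1+o(1)$ for every $t\in(m,t_{\max})$.
\end{cor}

\begin{rem}\label{rem:counter}
For arbitrary Orlicz functions and non-regular $t$ we claim only Theorem \ref{thmA}. Some regularity is needed in Theorem \ref{thmB}: its consequence
\begin{equation}\label{eq:log}
\log P_n(t)=-nI(t)-(1+o(1))\gamma g(n\Delta)+O(\log n)
\end{equation}
is false for certain real analytic $V,W$ with $V/W\to1$. An example is given at the end of the paper.
\end{rem}

Finally, the case $\lambda=0$ gives a counterpart of the thin-shell formula \cite[Theorem C]{FP} for subquadratic $V$, which is excluded there.

\begin{cor}\label{cor:shell}
Let $W=x^2$, let Assumption R hold with $V(x)/x^2\to0$, and let $X^{(n)}$ be uniform on $\B_R^{(n,V)}$. For every $\delta>0$, with $J_n$ taken at $t=m+\delta$,
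\[
\Pp\Big[\Big|\frac{\|X^{(n)}\|_2^2}{n}-m\Big|>\delta\Big]\sim\frac{2n\,e^{-J_n}}{|\alpha_*|Z_{\alpha_*,0}\,V'(\sqrt{n\delta})}.
\]
\end{cor}

\section{Notation and Preliminaries}

\subsection{Notation}

We write $\E[Y;E]$ for $\E[Y\mathbf 1_E]$ and $\Ent$ for differential entropy. Positive constants $c,C$ may depend on $V,W,R,t$ and may change from line to line. Estimates involving $n$ are meant for large $n$.

We use the uniform convergence theorem and Karamata's theorem for regularly varying functions, together with two further facts from \cite[Section 1.5]{BGT}. First, a regularly varying function of negative index is asymptotic to a non-increasing function. Second, suppose that $k$ has index $\rho$ and that $k$ and $1/k$ are locally bounded on $[t,\infty)$. Then, for every $\varepsilon>0$, Potter's bound
\[
k(v)/k(w)\le C_\varepsilon\max\{(v/w)^{\rho+\varepsilon},(v/w)^{\rho-\varepsilon}\}
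\]
holds for all $v,w\ge t$.

\subsection{Orlicz functions \& Gibbs measures}\label{sec:gibbs}

By \cite[Theorem A]{KP},
\begin{equation}\label{eq:vol}
\vol_n\big(\B_R^{(n,V)}\big)\sim\frac{e^{nF_*}}{c_*\sqrt{2\pi n}}.
\end{equation}
It therefore suffices to study $A_n:=\vol_n(\B_R^{(n,V)}\setminus\B_t^{(n,W)})$. For independent $X_i\sim\mu_{\alpha,\beta}$, a change of measure gives
\begin{equation}\label{eq:tilt}
A_n=e^{nF}\,\E\big[e^{\alpha z-\beta y};\,z\ge0,\ y>0\big],\qquad z=nR-\sum_{i=1}^nV(X_i),\quad y=\sum_{i=1}^nW(X_i)-nt.
\end{equation}
If $\mu$ is a law for which $\Ent(\mu)$, $\E_\mu V$ and $\E_\mu W$ are finite, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
F_t(\alpha',\beta')\ge\Ent(\mu)+\alpha'(\E_\mu V-R)+\beta'(\E_\mu W-t),\qquad(\alpha',\beta')\in\R^2.
\end{equation}

The image of Lebesgue measure under $W$ is $\ell(w)\,dw$, where we use the right derivative in the definition of $\ell$. The function $\ell$ is positive, non-increasing and not integrable at infinity.

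Now let Assumption R hold. Then the index of $\ell$ lies in $[-1,0]$. Since $f'\ge0$ eventually decreases, it has a limit $\lambda$, and $g(w)=f(w)-\lambda w$ satisfies $g'(w)=\int_w^\infty b(v)v^{-2}dv$. Hence $g'$ and $f'$ are regularly varying, and
\begin{equation}\label{eq:g}
g'(w)\to0,\qquad wg'(w)\to b_\infty,\qquad w|g''(w)|=O(g'(w)).
\end{equation}
We shall also use
\[
\kappa(w):=\frac{\ell(w)}{f'(w)}=\frac{2}{V'(W^{-1}(w))},\qquad B(w):=g(w)-wg'(w).
\]
The function $\kappa$ is non-increasing and regularly varying. Since $B'(w)=b(w)/w$, we have $B(w)/\log w\to b_\infty$. We fix $w_0>t$ so large that, on $[w_0,\infty)$, the function $g$ is $\mathcal C^2$ and
\begin{equation}\label{eq:w0}
g''<0<B\le g,\qquad \vartheta\le|g''|\le\tfrac65\vartheta\quad\text{for some non-increasing }\vartheta.
\end{equation}

\section{Proofs}

\subsection{Auxiliary Results}

\begin{lem}\label{lem:min}
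The function $F_t$ has a unique minimizer $(\alpha,\beta)$, and $\alpha<0\le\beta$. Moreover, $I(t)=0$ if and only if $\beta=0$, and in that case $\alpha=\alpha_*$.
\end{lem}

\begin{proof}
Taking $\mu=\mu_*$ in \eqref{eq:jensen} gives $F_t(\alpha',\beta')\ge F_*+\beta'(m-t)$. So points with $\beta'<0$ may be discarded, and $F_t(\cdot,0)\ge F_*$. Also $F_t=\infty$ on $[0,\infty)^2$.

Since $t<t_{\max}$, some $X$ has $\E V(X)\le R$ and $\E W(X)>t$. Truncate $X$, shrink it slightly and add a small independent uniform variable. This produces a law $\mu_0$ with bounded, compactly supported density and
\begin{equation}\label{eq:slater}
\E_{\mu_0}V<R,\qquad\E_{\mu_0}W>t.
\end{equation}
By \eqref{eq:jensen}, $F_t$ tends to infinity at infinity in the quadrant $\alpha'\le0\le\beta'$. It is lower semicontinuous by Fatou's lemma. It is strictly convex where finite, by Hölder's inequality and the linear independence of $1,V,W$. All assertions follow.
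\end{proof}

\begin{lem}\label{lem:boundary}
Let $V/W\to\lambda\in[0,\infty]$. Then $t$ is regular, or else $\lambda<\infty$ and $(\alpha,\beta)=(-\gamma,\gamma\lambda)$ for some $\gamma>0$ with $\E_{\nu_\gamma}W\le t$. If $\lambda<\infty$ and $H$ is bounded below, then $(\alpha,\beta)=(-\gamma,\gamma\lambda)$ is equivalent to \eqref{eq:gamma}, and then $F=\log Z+\gamma h$.
\end{lem}

\begin{proof}
For $\alpha'<0$, the integral $Z_{\alpha',\beta'}$ is finite if $\alpha'\lambda+\beta'<0$ and infinite if $\alpha'\lambda+\beta'>0$. If $\alpha\lambda+\beta<0$, then $F_t$ is finite and smooth near its minimizer, so $t$ is regular.

Otherwise $(\alpha,\beta)=(-\gamma,\gamma\lambda)$ with $\gamma>0$. For $\varepsilon>0$,
\[
0\le F_t(\alpha,\beta-\varepsilon)-F=\log\E_{\nu_\gamma}e^{-\varepsilon W}+\varepsilon t.
\]
Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives $\E_{\nu_\gamma}W\le t$. Since $W$ grows at least linearly, Hölder's inequality yields
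\[
\int e^{-2\gamma H/3}dx\le\Big(\int(1+|x|)e^{-\gamma H}dx\Big)^{2/3}\Big(\int(1+|x|)^{-2}dx\Big)^{1/3}<\infty.
\]
If $H$ is bounded below, $\gamma'\mapsto F_t(-\gamma',\gamma'\lambda)$ is therefore finite near $\gamma$. Its derivative vanishes at $\gamma$, which means $\E_{\nu_\gamma}H=h$.

Conversely, \eqref{eq:gamma} implies $\E_{\nu_\gamma}V=R-\lambda\Delta$ and $\Ent(\nu_\gamma)=\log Z+\gamma h=F_t(-\gamma,\gamma\lambda)$. By \eqref{eq:jensen}, $F\ge\Ent(\nu_\gamma)-\Delta(\alpha\lambda+\beta)\ge\Ent(\nu_\gamma)$. So $(-\gamma,\gamma\lambda)$ is the minimizer.
\end{proof}

The next two lemmas are stated under Assumption R.

\begin{lem}\label{lem:saddle}
Let $t$ be condensed and $b_\infty=\infty$. For large $n$, the system \eqref{eq:saddle} has solutions with $(\gamma_n,w_n/n)\to(\gamma,\Delta)$. For any such solutions, $Q_n\to Q$ in total variation and with all moments, \eqref{eq:J} holds, and $J_n\sim\gamma g_n\sim\gamma g(w_n)$.
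\end{lem}

\begin{proof}
For $w_0\le w\le u$ we have $g(w)-g'(u)w\ge B(w)$, and $B(w)/\log w\to\infty$. By dominated convergence, the law on $[0,u]$ with density proportional to $e^{-\gamma'(g(w)-g'(u)w)}\ell(w)$ converges, as $u\to\infty$, to the law of $W$ under $\nu_{\gamma'}$. The convergence holds in total variation and for all moments, locally uniformly in $\gamma'>0$.

Divide \eqref{eq:saddle} by $n$ and write the unknowns as $(\gamma',n\delta)$. The differences of the two sides are continuous and converge locally uniformly to
\[
(\gamma',\delta)\mapsto\big(\E_{\nu_{\gamma'}}H-h,\ \E_{\nu_{\gamma'}}W+\delta-t\big).
\]
This map vanishes at $(\gamma,\Delta)$, with Jacobian determinant $-\sigma^2\ne0$. The stability of the Brouwer degree gives the required solutions.

Put $\tau=\gamma-\gamma_n$, $\theta=\gamma_ng'(w_n)$ and
\[
\Lambda_n(s_1,s_2)=\log\E_Q\big[e^{s_1(g(Y)-h)+s_2(Y-t+\Delta)};Y\le w_n\big].
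\]
The law $Q_n$ is the tilt corresponding to $(\tau,\theta)$. On the segment from $0$ to $(\tau,\theta)$, the tilted densities are at most $Ce^{-\gamma B/2}\ell$ on $[w_0,w_n]$, so the third derivatives of $\Lambda_n$ are bounded there. At $0$, the truncation changes $\Lambda_n$ and its first two derivatives by $O(n^{-3})$. Taylor's formula and \eqref{eq:saddle} give
\begin{align*}
\sigma^2\tau+\varrho\theta&=-g(w_n)/n+O(\tau^2+\theta^2+1/n),\\
\varrho\tau+\sigma_W^2\theta&=\Delta-w_n/n+O(\tau^2+\theta^2+1/n),\\
\KL(Q_n\|Q)&=\tfrac12(\sigma^2\tau^2+2\varrho\tau\theta+\sigma_W^2\theta^2)+O(|\tau|^3+\theta^3+n^{-3}).
\end{align*}
Let $\varepsilon=g_n/n$, so that $\varepsilon\to0$ and $n\varepsilon\to\infty$. Since $0<wg'(w)<g(w)$ for $w\ge w_0$, we have $g(w_n)\sim g_n$. For the same reason, $g'=O(\varepsilon)$ and $g''=O(\varepsilon/n)$ between $w_n$ and $n\Delta$. Hence $\theta=O(\varepsilon)$. As $\tau\to0$, the first equation gives $\tau=O(\varepsilon)$, and then the second gives $w_n-n\Delta=O(n\varepsilon)$. It follows that
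\[
\theta=\gamma g_n'+O(\varepsilon^2),\qquad\sigma^2\tau=-\varepsilon-\gamma\varrho g_n'+O(\varepsilon^2+1/n),
\]
and $\gamma g(w_n)=\gamma g_n-n\theta(\varrho\tau+\sigma_W^2\theta)+O(n\varepsilon^3+\varepsilon)$. Therefore
\[
J_n=\gamma g_n+\tfrac n2(\sigma^2\tau^2-\sigma_W^2\theta^2)+O(n\varepsilon^3+\varepsilon).
\]
This gives \eqref{eq:J}, and $J_n=\gamma g_n(1+O(\varepsilon))$.
\end{proof}

\begin{lem}\label{lem:poly}
Let $b_\infty<\infty$, and let $t$ be condensed, or borderline with $a=1$. Then $w_n\to\infty$, $w_n/n\to\Delta$ and
\[
\eta_n:=n\,\E_Q\big[\min\{Y/w_n,1\}^{3/2}\big]\to0.
\]
\end{lem}

\begin{proof}
The first two claims follow from \eqref{eq:wn}, because $\E_Q[Y;Y\le w]$ increases strictly to $t-\Delta$. If $\Delta>0$, use dominated convergence: $w_n\min\{Y/w_n,1\}^{3/2}$ is at most $Y$ and tends to $0$. If $\Delta=0$ and $a=1$, Karamata's theorem gives $\eta_n\le Cnw_np(w_n)$ and $w^2p(w)=o(\E_Q[Y;Y>w])$. Since $(n-1)\E_Q[Y;Y>w_n]=w_n-t$, we get $\eta_n\to0$.
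\end{proof}

\subsection{Establishing local limit theorems}

In place of the Edgeworth expansion in \cite{FP} we use the classical Fourier argument behind the local limit theorem of Stone \cite{Sto}. It requires no smoothness of $V$ and $W$.

\begin{lem}\label{lem:llt}
Let $S_n$ be random vectors in $\R^d$ with characteristic functions $\phi_n$, and let $C_n$ be diagonal matrices whose diagonal entries tend to infinity. Suppose that $\phi_n(C_n^{-1}s)\to\chi(s)$ almost everywhere. Suppose also that, for each $K$, the functions $|\phi_n(C_n^{-1}s)|\mathbf 1\{|C_n^{-1}s|\le K\}$ have a common integrable majorant for large $n$. Put $q(x)=(2\pi)^{-d}\int e^{-i\langle s,x\rangle}\chi(s)\,ds$. If $k$ is almost everywhere continuous and $0\le k(x)\le Ce^{-c|x|}$, then uniformly in $v\in\R^d$,
\[
\det C_n\cdot\E\,k(S_n-v)=q(C_n^{-1}v)\int k+o(1).
\]
\end{lem}

\begin{proof}
First let $k$ be continuous and integrable with compactly supported Fourier transform $\hat k$. The left-hand side equals
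\[
(2\pi)^{-d}\int\hat k(C_n^{-1}s)\,e^{-i\langle s,C_n^{-1}v\rangle}\phi_n(C_n^{-1}s)\,ds,
\]
and dominated convergence applies. A function $k$ as in the statement lies between two such functions whose integrals are arbitrarily close. To see this, approximate $k$ from both sides by step functions on a fine grid, and replace the indicator of each cube by a band-limited majorant or minorant.
\end{proof}

\begin{lem}\label{lem:char}
Let $\phi$ be the characteristic function of $(V,W)$ under $\mu_{\alpha,\beta}$. For each $K$ there is a $c>0$ with $1-|\phi(s)|^2\ge c|s|^2$ for $|s|\le K$. If $(V,W)$ has infinite second moment, then $|\phi(s/\sqrt n)|^n\to0$ for almost every $s$.
\end{lem}

\begin{proof}
If $|\phi(s)|=1$, the continuous function $s_1V+s_2W$ takes its values in a discrete set. It is then zero, so $s=0$. Let $U$ be the difference of two independent copies of $(V,W)$. For $|s|\le1/L$,
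\[
1-|\phi(s)|^2=\E[1-\cos\langle s,U\rangle]\ge\tfrac13\E[\langle s,U\rangle^2;|U|\le L],
\]
and this quadratic form is positive definite for large $L$. Compactness gives the first claim. By Fatou's lemma, $\liminf n(1-|\phi(s/\sqrt n)|^2)\ge\frac12\E\langle s,U\rangle^2$. If the second moment is infinite, this is infinite outside a proper subspace.
\end{proof}

\subsection{Isolating the largest coordinate}

In this subsection Assumption R holds, and $t$ is either condensed, or borderline with $a=1$. We prove the following.

\begin{proposition}\label{prop:jump}
We have $\displaystyle A_n\sim\frac{n\,\kappa(w_n)}{\gamma^2\sigma Z\sqrt{2\pi n}}\,e^{nF-J_n}$.
\end{proposition}

In the superpolynomial case put $\lambda_n=f'(w_n)$. In the polynomial case put $\lambda_n=\lambda$, $\gamma_n=\gamma$ and $Q_n=Q$. In both cases let
\[
\psi_n(w):=f(w)-\lambda_nw,\qquad K_n:=n(R-\lambda_nt)-\psi_n(w_n).
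\]
Then $Q_n$ has density $e^{-\gamma_n\psi_n}\ell/Z_n$ on its support, where $Z_n\to Z$. Let $Y_1,\dots,Y_{n-1}$ be independent with law $Q_n$, and put
\[
Y^*:=\max_iY_i,\qquad\xi:=\sum_iY_i-(nt-w_n),\qquad\zeta:=\sum_i\psi_n(Y_i)-K_n.
\]
In the superpolynomial case, \eqref{eq:saddle} says that $\xi$ and $\zeta$ are centred. In the polynomial case $\E\zeta=g(w_n)-h=O(\log n)$, and $g(Y_1)$ has all moments because $g(w)=O(\log w)$. In both cases the definition of $J_n$ gives
\[
Z_n^{n-1}e^{\gamma_nK_n}=Z^{-1}e^{nF-J_n}.
\]

For $u\ge w_n$ define
\[
T:=f(u)-f(w_n),\qquad M:=u-\xi,\qquad D:=\psi_n(u)-\psi_n(M),\qquad G:=e^{\gamma_nD}\frac{\ell(M)}{\ell(u)}.
\]
The variables $D$ and $G$ are used only on $\{Y^*\le M\}$. There $M\ge t$, since $M+\sum_iY_i\ge nt$. We also note that
\begin{equation}\label{eq:T}
T\ge\log(u/w_n)\inf_{v\ge w_n}vf'(v).
\end{equation}
With $k_n(z):=e^{-\gamma_nz}\mathbf 1\{z\ge0\}$, set
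\[
r_n(u;E):=\sqrt n\,\E\big[G\,k_n(D-T-\zeta);\,E\cap\{Y^*\le M\}\big],
\]
and write $r_n(u)$ when $E$ is the whole space.

Let $A_n'$ be the part of the volume $A_n$ where all values $W(x_i)$, except possibly the largest, lie in the support of $Q_n$. Call the largest value $M$, change the measure of the others to $Q_n$, and substitute $M=u-\xi$. The constraint on $W$ becomes $u>w_n$. The constraint on $V$ becomes
\[
z:=nR-\sum_if(Y_i)-f(M)=D-T-\zeta\ge0.
\]
The change of measure contributes $Z_n^{n-1}e^{\gamma_n(K_n+\zeta)}$, and $\zeta=D-T-z$. Therefore
\begin{equation}\label{eq:exact}
A_n'=\frac{\sqrt n}{Z}\,e^{nF-J_n}\int_{w_n}^\infty e^{-\gamma_nT}r_n(u)\,\ell(u)\,du.
\end{equation}

To bound $r_n$ we use the subadditive set function
\[
\cP(E):=\sqrt n\,\sup_{v\in\R}\E\big[e^{-\gamma|v-\zeta|/2};E\big].
\]
If, on $E\cap\{Y^*\le M\}$, the variable $D$ stays in an interval of bounded length and $G\le G_0$, then
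\begin{equation}\label{eq:cell}
r_n(u;E)\le CG_0\,\cP(E\cap\{Y^*\le M\}).
\end{equation}
We split $\{1,\dots,n-1\}$ into two halves whose sizes differ by at most one. Accordingly $\xi=\xi_1+\xi_2$, where $\xi_1,\xi_2$ are sums of the variables $Y_i-\bar w$, and $\bar w:=(nt-w_n)/(n-1)<t$.

\begin{lem}\label{lem:conc}
$(i)$ We have $\cP(E)\le C$ for every event $E$. If $E$ depends on one half only, then $\cP(E)\le C\,\Pp[E]$.

$(ii)$ In the superpolynomial case, let $L\in[w_0,w_n]$, $d\ge0$ and $|s|\le1$. Suppose that $0\le s\le\frac9{10}\gamma_n\psi_n(L)/L$, or that $s\le0$ and $L=w_n$. Then
\[
\cP\big(s\xi\ge|s|d,\ Y^*\le L\big)\le Ce^{-|s|d+Cns^2}.
\]
\end{lem}

\begin{proof}
We use the Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet}: if a law gives mass at most $1-c$ to every interval of length $\delta$, then its $N$-fold convolution gives mass at most $C/\sqrt{cN}$ to every such interval. On $[0,w_0]$ we have $\psi_n\to g$ uniformly, and $g(0)=0<g(w_0)$. So the inequality applies to $\psi_n(Y)$, uniformly over all laws of $Y$ whose density on $[0,w_0]$ is at least a fixed multiple of $\ell$. For $(i)$, apply it to one half while conditioning on the other.

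For $(ii)$, note that $\psi_n(w)/w$ has derivative $-B(w)/w^2<0$ on $[w_0,\infty)$. Hence, on $[w_0,L]$,
\[
sw-\gamma_n\psi_n(w)\le-\tfrac1{10}\gamma_n\psi_n(w)\le-\tfrac1{10}\gamma_nB(w).
\]
Thus $\E[(1+Y_1^2)e^{sY_1};Y_1\le L]\le C$. Moreover $s\,\E[Y_1-\bar w;Y_1\le L]\le0$, because $\E Y_1=\bar w<L$, and the expectation is zero if $L=w_n$. Taylor's formula now gives $\E[e^{s(Y_1-\bar w)};Y_1\le L]\le1+Cs^2$.

Bound the indicator of $\{s\xi\ge|s|d\}$ by $e^{s\xi-|s|d}$, and pass to the law proportional to $e^{sw}\mathbf 1\{w\le L\}Q_n(dw)$. This costs a factor at most $e^{Cns^2}$. The new law has density at least $c\ell$ on $[0,w_0]$, so the Kolmogorov--Rogozin inequality applies to it.
\end{proof}

The next lemma is the main estimate. It shows that atypical values of the largest coordinate contribute little.

\begin{lem}\label{lem:cells}
There are constants $C_j,\rho_j$, indexed by a countable set, with $\sum_j\rho_j<\infty$ and the following property. For all large $n$ and all $u\ge w_n$, the event $\{Y^*\le M\}$ has a partition $(E_j)$ such that
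\[
r_n(u;E_j)\le\rho_je^{\gamma T/2},\qquad r_n(u;E_j\cap E)\le C_je^{\gamma T/4}\,\cP(E)\quad\text{for all events }E.
\]
\end{lem}

\begin{proof}
All cells below are understood to be intersected with $\{Y^*\le M\}$. On each of them, $D$ stays in an interval of uniformly bounded length and $G\le C_je^{\gamma T/4}$. The second estimate therefore follows from \eqref{eq:cell}, and we prove the first.

\emph{Polynomial case.} Let $E_j=\{ue^{-j-1}<M\le ue^{-j}\}$ for $j\in\mathbb Z$. Since $wg'(w)$ is eventually bounded, $D$ has uniformly bounded oscillation on these cells. We have $G=p(M)/p(u)$. Potter's bound gives $G\le Ce^{j}$ for $j\le0$ and $G\le Ce^{(a+2)j}$ for $j\ge1$. For $j\le0$ it remains to apply Lemma \ref{lem:conc}$(i)$.

Let $j\ge1$ and $L=ue^{-j}$. On $E_j$ we have $\xi\ge u/2$. So some half has $\xi_k\ge u/4$ while all its variables are at most $L$. Put $K=5(a+3)$ and $s=Kj/u$, so that $sL\le K$. By \eqref{eq:wn} and the definition of $\eta_n$,
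\[
\E[Y_1;Y_1\le L]\le\bar w+u\eta_n/n,\qquad\E[Y_1^2;Y_1\le L]\le u^2e^{-j/2}\eta_n/n.
\]
Since $e^x\le1+x+e^Kx^2$ on $[0,K]$, we get $\log\E[e^{s(Y_1-\bar w)};Y_1\le L]\le Cj\eta_n/n$. By Markov's inequality and Lemma \ref{lem:poly}, the event for a given half has probability at most $e^{-Kj/4+Cj\eta_n}\le e^{-(a+3)j}$. Lemma \ref{lem:conc}$(i)$ and \eqref{eq:cell} give $r_n(u;E_j)\le Ce^{-j}$.

\emph{Superpolynomial case, $M<w_n$.} Below, $\varepsilon_n$ denotes positive null sequences independent of $u$ and $j$. By Potter's bound and \eqref{eq:T},
\begin{equation}\label{eq:ellu}
\ell(w_n)/\ell(u)\le C(u/w_n)^2\le Ce^{\gamma T/4}.
\end{equation}
Put $D_0(w)=\psi_n(w_n)-\psi_n(w)$. The function $\psi_n$ is concave on $[w_0,\infty)$, with maximum $B(w_n)\to\infty$ at $w_n$. Its oscillation on $[0,w_0]$ is at most a constant $C_0$. Hence $D_0\ge0$, and $D=D_0(M)-D_0(u)\le D_0(M)$. For $L\in[w_0,w_n)$ and $d=w_n-L$ we have
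\begin{equation}\label{eq:D0}
D_0(L)=\int_L^{w_n}(v-L)|g''(v)|\,dv,\qquad\psi_n'(L)=\int_L^{w_n}|g''(v)|\,dv.
\end{equation}
We draw three consequences. First, \eqref{eq:w0} and Chebyshev's integral inequality, applied to the increasing function $v-L$ and the non-increasing function $\vartheta$, give
\begin{equation}\label{eq:slope}
\frac{D_0(L)}{d}\le\frac35\psi_n'(L)\le\frac35\frac{\psi_n(L)}{L}.
\end{equation}
Second,
\begin{equation}\label{eq:quad}
D_0(L)\le\varepsilon_nd^2/n.
\end{equation}
For $L\ge w_n/2$ this holds because $w|g''(w)|\to0$. For $L<w_n/2$ it holds because $D_0(L)\le g(w_n)=o(n)$. Third,
\begin{equation}\label{eq:ellM}
\ell(w)\le Ce^{\gamma_nD_0(w)/4}\ell(w_n),\qquad t\le w\le w_n.
\end{equation}
Indeed, $\ell(w)\le C(w_n/w)^2\ell(w_n)$, which suffices for $w\ge w_n/2$. For $w_0\le w\le w_n/2$, restrict the first integral in \eqref{eq:D0} to $v\ge\sqrt{ww_n}$. This gives $D_0(w)\ge c\log(w_n/w)\inf_{v\ge\sqrt{w_0w_n}}b(v)$, and the infimum tends to infinity. For $w\in[t,w_0]$, compare with $w=w_0$.

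For $j\ge0$ let $E_j^-=\{M<w_n,\ j\le D_0(M)<j+1\}$. By \eqref{eq:ellu} and \eqref{eq:ellM}, on this cell $G\le Ce^{5\gamma_nj/4+\gamma T/4}$. Suppose that $j>C_0$ and that the cell is not empty. Then some $L\in[w_0,w_n)$ has $D_0(L)=j-C_0$, and on the cell we have $Y^*\le M\le L$ and $\xi\ge d=w_n-L$. Take $s=\frac32\gamma_nD_0(L)/d$. By \eqref{eq:slope} and \eqref{eq:quad}, this value is admissible in Lemma \ref{lem:conc}$(ii)$, and $ns^2\le C\varepsilon_nD_0(L)$. Hence $\cP(E_j^-)\le Ce^{-4\gamma_nj/3}$. For $j\le C_0$ the same bound follows from Lemma \ref{lem:conc}$(i)$. Thus
\[
r_n(u;E_j^-)\le Ce^{-\gamma_nj/12+\gamma T/4}.
\]

\emph{Superpolynomial case, $M\ge w_n$.} We first show that
\begin{equation}\label{eq:Dsmall}
|D|\le\varepsilon_n(T+\xi^2/n)\qquad\text{whenever }M\ge w_n/2.
\end{equation}
Let $\delta_n=g'(w_n)+n\sup_{v\ge w_n/2}|g''(v)|$, which tends to $0$. Then $|\psi_n'(u)|=g'(w_n)-g'(u)$ is at most $\min\{g'(w_n),\delta_n(u-w_n)/n\}$. Also $T\ge g'(w_n+n)\min\{n,u-w_n\}$, and $g'(w_n+n)\ge cg'(w_n)$. Hence $n\psi_n'(u)^2\le C\delta_nT$. Now \eqref{eq:Dsmall} follows from the Taylor bound $|D|\le|\psi_n'(u)\xi|+\delta_n\xi^2/n$.

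For $j\in\mathbb Z$ let $E_j^+=\{M\ge w_n,\ j\le D<j+1\}$. On this cell $G\le Ce^{\gamma_nj+\gamma T/4}$, by \eqref{eq:ellu} and the monotonicity of $\ell$. If $j\le T/8$, Lemma \ref{lem:conc}$(i)$ gives
\begin{equation}\label{eq:plus}
r_n(u;E_j^+)\le Ce^{-\gamma|j|/2+\gamma T/2}.
\end{equation}
Let $j>T/8$. Since $\psi_n$ decreases on $[w_n,\infty)$, the inequality $D>0$ forces $M>u$, that is, $\xi<0$. By \eqref{eq:Dsmall}, $\xi\le-d$ with $d^2=nj/(2\varepsilon_n)$. As $\xi\ge-nt$, we may assume $d\le nt$. Lemma \ref{lem:conc}$(ii)$ with $s=-cd/n$ and small $c$ gives $\cP(E_j^+)\le Ce^{-cd^2/(2n)}\le Ce^{-2\gamma j}$. So \eqref{eq:plus} holds for all $j$. The cells $E_j^-$ and $E_j^+$ form the required partition.
\end{proof}

\begin{lem}\label{lem:limit}
Fix $T\ge0$ and define $u=u_n$ by $f(u)-f(w_n)=T$. Then
\[
r_n(u)\to\frac1{\gamma\sigma\sqrt{2\pi}},\qquad\kappa(u)\sim\kappa(w_n).
\]
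\end{lem}

\begin{proof}
There is a sequence $\omega_n=o(w_n)$ such that $\Pp[|\xi_k|>\omega_n/2]\to0$ for $k=1,2$, and $D\to0$ uniformly on $\{|\xi|\le\omega_n\}$. In the superpolynomial case, let $\omega_n/\sqrt n\to\infty$ slowly and use \eqref{eq:Dsmall}. In the polynomial case, truncation at $w_n$ and Chebyshev's inequality give $\Pp[|\xi_k|>\varepsilon w_n]\le(1+\varepsilon^{-2})\eta_n$. So we let $\omega_n/w_n\to0$ slowly and use that $wg'(w)$ is eventually bounded.

Let $E$ be the event that some half has $|\xi_k|>\omega_n/2$ or contains a variable larger than $w_n/2$. We have $n\,\Pp[Y_1>w_n/2]\to0$ by Lemma \ref{lem:saddle} or Lemma \ref{lem:poly}. Hence $\cP(E)\to0$ by Lemma \ref{lem:conc}$(i)$. Lemma \ref{lem:cells} and dominated convergence in $j$ give $r_n(u;E)\to0$.

Outside $E$, the condition $Y^*\le M$ holds automatically, and $D\to0$ and $G\to1$ uniformly. Thus, for each small $\varepsilon>0$, the quantity $r_n(u;E^c)$ lies between the two quantities $(1+o(1))\sqrt n\,\E[k^\pm(-T-\zeta);E^c]$, where
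\[
k^\pm(z)=e^{-(\gamma\mp\varepsilon)(z\mp\varepsilon)}\mathbf 1\{z\ge\mp\varepsilon\}.
\]
Dropping $E^c$ changes these by $O(\cP(E))=o(1)$.

The law of $\psi_n(Y_1)$ converges to that of $H$ under $\nu$, with all moments. By Taylor's formula near $0$ and Lemma \ref{lem:char} away from $0$, its characteristic function has modulus at most $e^{-cs^2}$ on any fixed compact interval. The central limit theorem and $\E\zeta=o(\sqrt n)$ now allow us to apply Lemma \ref{lem:llt}, which gives
\[
\sqrt n\,\E\,k^\pm(-T-\zeta)\to\frac1{\sigma\sqrt{2\pi}}\int k^\pm.
\]
Letting $\varepsilon\to0$ proves the first claim.

If $vf'(v)\to\infty$, then $u\sim w_n$ by \eqref{eq:T}, and the second claim follows. Otherwise $\lambda=0$ and $b_\infty<\infty$, and \eqref{eq:T} gives $u=O(w_n)$. In this case $W^{-1}(w)=O(f(w))=O(\log w)$, because $V$ grows at least linearly. So $\ell$ has index $-1$, as does $f'$, and $\kappa$ is slowly varying. The second claim follows again.
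\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jump}]
In \eqref{eq:exact} we have $\ell(u)\,du=\kappa(u)\,dT$ and $\kappa(u)\le\kappa(w_n)$. Also $r_n(u)\le Ce^{\gamma T/2}$ by Lemma \ref{lem:cells}. By Lemma \ref{lem:limit} and dominated convergence, the integral is asymptotic to $\kappa(w_n)/(\gamma^2\sigma\sqrt{2\pi})$. This proves the formula for $A_n'$.

In the polynomial case $A_n=A_n'$. In the superpolynomial case, the omitted points have two coordinates with $W(x_i)>w_n$. By \eqref{eq:tilt} and the integrability of $e^{-\gamma H/4}$,
\[
A_n-A_n'\le e^{nF}n^2\,Q\big((w_n,\infty)\big)^2\le Cn^2e^{nF-3\gamma g(w_n)/2}.
\]
This is $o(A_n')$, since $J_n\sim\gamma g(w_n)$, $g(w_n)/\log n\to\infty$ and $\kappa$ is regularly varying.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{eq:tilt}, $A_n\le e^{nF}$. For the lower bound, let $\Lambda^*$ be the Legendre transform of the log-moment generating function of $(V,W)$ under $\mu_{\alpha,\beta}$. It vanishes at $(R,t)$, because $(\alpha,\beta)$ minimizes $F_t$. By \eqref{eq:jensen} it is finite at the point $(\E_{\mu_0}V,\E_{\mu_0}W)$ from \eqref{eq:slater}. By convexity, its infimum over $O=(R-\varepsilon,R)\times(t,t+\varepsilon)$ is zero. Cramér's lower bound states that an empirical mean lies in an open set $O$ with probability at least $\exp(-n\inf_O\Lambda^*+o(n))$, and it needs no moment assumption \cite[Corollary 6.1.6]{DZ}. Hence $A_n\ge e^{nF-C\varepsilon n+o(n)}$ for every $\varepsilon>0$. With \eqref{eq:vol} we obtain $P_n(t)=e^{-nI(t)+o(n)}$.

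If $I(t)=0$, then $\mu_{\alpha,\beta}=\mu_*$ by Lemma \ref{lem:min}, so $t$ is not regular. Suppose that $I(t)>0$, so that $\alpha<0<\beta$. The function $e^{\alpha z-\beta y}\mathbf 1\{z\ge0,y>0\}$ in \eqref{eq:tilt} is then admissible in Lemma \ref{lem:llt}, and its integral is $1/(|\alpha|\beta)$. We apply that lemma with $C_n=\sqrt n\,\mathrm{Id}$, the majorant being supplied by Lemma \ref{lem:char}.

If $(V,W)$ has finite second moment, let $S_n$ be the centred sum of the vectors $(V(X_i),W(X_i))$ and let $v=n((R,t)-\E(V,W))$. Then $q$ is a Gaussian density. If $t$ is regular, then $v=0$ and
\[
ne^{-nF}A_n\to\frac1{2\pi|\alpha|\beta\sqrt{\det\Sigma}}.
\]
If $t$ is not regular, then $|v|/\sqrt n\to\infty$ and the limit is $0$. If the second moment is infinite, we take the uncentred sum. Then $\chi=0$ by Lemma \ref{lem:char}, and the limit is again $0$.

Dividing by \eqref{eq:vol} gives $(i)$ and $(ii)$, and hence the equivalence. Part $(iii)$ follows from Lemma \ref{lem:boundary}, since $V=O(W)$ at infinity when $\lambda<\infty$.
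\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Formula \eqref{eq:cond} follows from Proposition \ref{prop:jump} and \eqref{eq:vol}. In the superpolynomial case, the other claims are contained in Lemma \ref{lem:saddle}. In the polynomial case, Lemma \ref{lem:poly} and \eqref{eq:g} give $w_n\sim n\Delta$ and $g(w_n)=g_n+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $\lambda=0$, then $\nu=\mu_*$ and $\Delta=t-m>0$. If $b_\infty=\infty$ or $a>2$, then $\E_\nu W^2<\infty$. Neither is possible for borderline $t$. Part $(ii)$ follows from Proposition \ref{prop:jump}, Lemma \ref{lem:poly} and \eqref{eq:vol}.

For $(i)$ we need a bivariate local limit theorem of the kind proved by Doney \cite{Don}. Let $\phi$ be the characteristic function of $(H-h,W-t)$ under $\nu$, and let $\Theta=1-|\phi|^2$. We use the following standard facts on domains of attraction \cite[Chapter 2]{IL}. The sequence $a_n$ exists, $a_n/\sqrt n\to\infty$, and $q(0)>0$. Moreover, $\Theta(0,\cdot)$ is regularly varying at $0$ with index $a$, and $n\Theta(0,1/a_n)$ has a positive limit.

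Since $a>1$ and $H=O(\log W)$ at infinity, $HW$ is integrable. Therefore
\[
\phi(s)-1=(\phi(s_1,0)-1)+(\phi(0,s_2)-1)+O(|s_1s_2|).
\]
It follows that $\phi(s_1/\sqrt n,s_2/a_n)^n$ converges to the characteristic function of $\mathcal N(0,\sigma^2)\otimes q(x)dx$.

Next, the inequality $1-\cos(x+y)\le2(1-\cos x)+2(1-\cos y)$ gives $\Theta(0,s_2)\le2\Theta(s)+2\sigma^2s_1^2$. With Lemma \ref{lem:char}, we get $\Theta(s)\ge c(s_1^2+\Theta(0,s_2))$ for $|s|\le K$. Potter's bound gives $n\Theta(0,s_2/a_n)\ge c|s_2|$ for $1\le|s_2|\le Ka_n$. So Lemma \ref{lem:llt} applies with $C_n=\mathrm{diag}(\sqrt n,a_n)$ and the majorant $Ce^{-c(s_1^2+|s_2|)}$.

In \eqref{eq:tilt} we have $z=-\sum_i(H(X_i)-h)-\lambda y$, and this change of variables preserves area. Hence
\[
A_n\sim\frac{e^{nF}}{\gamma^2\lambda}\cdot\frac{q(0)}{\sigma\sqrt{2\pi n}\,a_n},
\]
and $(i)$ follows from \eqref{eq:vol}.
\end{proof}

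\begin{proof}[Proof of Corollary \ref{cor:hardy}]
By Hardy's theorem \cite{Har}, the germs of logarithmico-exponential functions form a field closed under differentiation, and each of them has a limit in $[-\infty,\infty]$. Substituting $w=W(x)$, we see that $V/W$, $f'$, $b$ and $w\ell'/\ell$ have limits, and so does $wb'/b$ unless $b$ eventually vanishes.

If $\lambda=\infty$, Theorem \ref{thmA}$(iii)$ applies. Otherwise $f'\to\lambda$ by l'Hôpital's rule, so $g'(w)=\int_w^\infty b(v)v^{-2}dv$. If $\lim b\le0$, then $g(w)\le o(\log w)$. Hence $\int We^{-\gamma H}dx=\infty$ for all $\gamma>0$, and Theorem \ref{thmA}$(iii)$ applies again.

If $\lim b>0$, the limit of $wb'/b$ lies in $[0,1]$, because $b$ does not tend to $0$ and $b(w)/w^2$ is integrable at infinity. The limit of $w\ell'/\ell$ lies in $[-1,0]$, because $\ell$ is non-increasing and not integrable. So $b$ and $\ell$ are regularly varying, and Assumption R holds.
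\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shell}]
Here $\lambda=0$, $t_{\max}=\infty$ and $\nu=\mu_*$. So $t=m+\delta$ is condensed, with $\Delta=\delta$, $I(t)=0$ and $c_*=\gamma\sigma$. Theorem \ref{thmB} gives the stated expression for the upper deviation, and this expression is $e^{-o(n)}$. By \eqref{eq:vol}, the law of $X^{(n)}$ has density at most $C\sqrt n$ with respect to $\mu_*^{\otimes n}$. The lower deviation is therefore exponentially unlikely, by Chernoff's bound for non-negative variables.
\end{proof}

\begin{proof}[Proof of the claim in Remark \ref{rem:counter}]
Let $W=x^4+x^2$ and $V=W+H$, where $H(x)=\eta x^2e^{\sin\log(1+x^4)}$. Since $|H''|\le C\eta$ and $W''\ge2$, the function $V$ is an Orlicz function for small $\eta>0$. We have $\lambda=1$ and $m<t_{\max}=R$. As $\gamma\to\infty$, both $\E_{\nu_\gamma}H$ and $\E_{\nu_\gamma}W$ tend to $0$, so every $t<R$ close to $R$ is condensed.

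Concatenating two vectors shows that $A_{2n}\ge A_n^2$. Together with \eqref{eq:log} and \eqref{eq:vol}, this would imply $g(2n\Delta)\le(2+o(1))g(n\Delta)$. However, $g(w)\sim\eta\sqrt w\,e^{\sin\log w}$, so
\[
\limsup_{n\to\infty}\frac{g(2n\Delta)}{g(n\Delta)}=\sqrt2\,\exp\Big(2\sin\frac{\log2}{2}\Big)>2.\qedhere
\]
\end{proof}

\end{document}
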